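\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Ot}{\tilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\hd}{\hat d}

\title{Directed Girth Approximation Below the $m\sqrt n$ and $n^2$ Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized combinatorial algorithm that $(3+\eps)$-approximates the girth of a directed graph with $n$ vertices, $m$ edges and non-negative integer edge lengths in time
\[
\Ot\bigl(\eps^{-2}\min\{(mn)^{3/4},\ m^{1/3}n^{4/3}\}\bigr).
\]
The best previous bound for any ratio below $4$ was $\Ot(\min\{m\sqrt n,n^2\})$. Ours is polynomially smaller whenever $n^{1+\Omega(1)}\le m\le n^{2-\Omega(1)}$. For unweighted graphs we obtain ratio exactly $3$ in time $\Ot((mn)^{3/4}+mn^{2/5})$.

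We also lower the exponent for every even ratio $2k\ge6$, sparse graphs included. For example, we compute a $6$-approximation in time $\Ot(mn^{0.303})$ and an $8$-approximation in time $\Ot(mn^{0.276})$.
\end{abstract}

\section{Introduction}

The \emph{girth} $g$ of a directed graph is the minimum length of a directed cycle. Running Dijkstra's algorithm from every vertex finds it in $\Ot(mn)$ time. Pachocki et al.~\cite{PRSTV18} showed that a logarithmic approximation can be found much faster. Chechik, Liu, Rotem and Sidford~\cite{CLRS20} then reached constant ratios: $3$ in time $\Ot(m\sqrt n)$, and $O(k\log k)$ in time $\Ot(m^{1+1/k})$.

Later work kept the time $\Ot(m\sqrt n)$ and lowered the ratio, first to $2+\eps$~\cite{DV20} and then to $2$~\cite{CL21}. The latter paper also gives ratio $2$ in time $\Ot(n^2)$. Harbuzova, Jin, Vassilevska Williams and Xu~\cite{HJVX24} obtained ratio $4$ in time $\Ot(mn^{1/3})$, and asked whether intermediate ratios such as $3$ allow faster algorithms than ratio $2$ does. We show that the known bounds for ratio $2$ can be beaten at ratio $3+\eps$, at every density strictly between the two extremes.

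\subsection{Our Results}

Edge lengths are integers in $[0,W]$, and $\Ot(\cdot)$ hides factors polylogarithmic in $nW$. All running times are expectations. Our main theorem is proved in Section~\ref{sec:three}.

\begin{theorem}[$(3+\eps)$-Approximation]\label{thm:main}
For every $\eps\in(0,1]$, there is a Las Vegas algorithm that finds a cycle of length at most $(3+\eps)g$ in a weighted directed graph in time
$\Ot\bigl(\eps^{-2}\min\{(mn)^{3/4},\,m^{1/3}n^{4/3}\}\bigr)$.
\end{theorem}

\begin{theorem}[$3$-Approximation for Unweighted Graphs]\label{thm:unw}
In an unweighted directed graph, a cycle of length at most $3g$ can be found with high probability in time $\Ot((mn)^{3/4}+mn^{2/5})$.
\end{theorem}

These bounds give no gain when $m=n^{1+o(1)}$. Section~\ref{sec:even} gives a gain there too, for larger ratios.

\begin{theorem}[$2k$-Approximation]\label{thm:even}
Fix an integer $k\ge3$, and let $\beta_k>0$ solve $\beta(1+\beta)^{k-2}=1-2\beta$. There is a Las Vegas algorithm that finds a cycle of length at most $2kg$ in a weighted directed graph in time $\Ot(mn^{\beta_k})$. The power of the logarithm depends on $k$.
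\end{theorem}

\subsection{Comparison to previous work}

For ratios below $4$, the best bound we know of is that of Chechik and Lifshitz~\cite{CL21}; see~\cite{CL26} for a recent account. Theorem~\ref{thm:main} improves on $m\sqrt n$ by a factor of at least $(m/n)^{1/4}$, and on $n^2$ by a factor of at least $(n^2/m)^{1/3}$.

For larger ratios, Dalirrooyfard and Vassilevska Williams~\cite{DV20} give a $(2k+\eps)$-approximation in time $\Ot(mn^{\alpha_k}/\eps)$, where $\alpha_k(1+\alpha_k)^{k-1}=1-\alpha_k$. The increasing function $\beta(1+\beta)^{k-2}+2\beta-1$ equals $2\alpha_k^2/(1+\alpha_k)>0$ at $\alpha_k$, and for $k\ge3$ it is positive at $1/3$. Hence $\beta_k<\min\{\alpha_k,1/3\}$, and Theorem~\ref{thm:even} improves on both \cite{DV20} and \cite{HJVX24} for every $k\ge3$.

\begin{center}
\begin{tabular}{llll}
Ratio & Density & Previous time & This paper\\ \hline
$3+\eps$ & $m=n^{1.2}$ & $n^{1.7}$ \cite{CL21} & $n^{1.65}$\\
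$3+\eps$ & $m=n^{1.4}$ & $n^{1.9}$ \cite{CL21} & $n^{1.8}$\\
$3+\eps$ & $m=n^{1.5}$ & $n^{2}$ \cite{CL21} & $n^{1.834}$\\
$6$ & any & $mn^{1/3}$ \cite{HJVX24} & $mn^{0.303}$\\
$8$ & any & $mn^{0.309}$ \cite{DV20} (ratio $8+\eps$) & $mn^{0.276}$\\
$10$ & any & $mn^{0.275}$ \cite{DV20} (ratio $10+\eps$) & $mn^{0.253}$
\end{tabular}
\end{center}

Several of our tools come from earlier work. Pruning a search with a few random pivots goes back to~\cite{CLRS20}, and we use it in the sharper form of~\cite{DV20,CL21}. Bucketing by distance and sampling sources when the girth is large appear in~\cite{DV20}. Applying a pruning rule to edges is from~\cite{CL21}. Computing only partial distance information for the pivots is from~\cite{HJVX24}. We also use Johnson's reweighting~\cite{Joh77}, and a sampling bound on the number of vertices between two given vertices, in the spirit of Fineman's betweenness reduction~\cite{Fin24}. The new ingredient of Theorem~\ref{thm:main} is the dichotomy described next. Theorem~\ref{thm:even} combines the ball growing of~\cite{CLRS20,DV20} with the two-level pruning of~\cite{HJVX24}.

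\subsection{Overview of Approach}

\paragraph{Ratio $3+\eps$.}
Suppose we look for a cycle of length at most $R$ by searching from every vertex $v$. A pivot $s$ prunes the search from $v$, provided we know the distances to $s$ from all short cycles through $v$. With $n/\lambda$ random pivots available, each search shrinks to about $\lambda$ vertices. A full shortest path computation for every pivot then gives time $m(\lambda+n/\lambda)\ge m\sqrt n$. We make the computation for each pivot cheaper by a factor $\gamma$.

Sample $\gamma^2$ \emph{landmarks}. We are done if one lies on a cycle of length at most $3R$, so suppose none does. Call $x$ \emph{visible} from $s$ if every walk from $x$ to $s$ through a landmark has length more than $d(x,s)+R$. If the landmarks do not already rule out a short cycle through both $v$ and $s$, then all short cycles through $v$ are visible from $s$. So if only $n/\gamma$ vertices are visible from $s$, it is enough to explore those.

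Otherwise, one of about $\gamma$ random \emph{anchors}, say $t$, is visible from $s$. This means that the near-shortest walks from $t$ to $s$ avoid all landmarks, so together they cover only about $n/\gamma^2$ vertices. These vertices form a ball around $s$ once edge lengths are reweighted by $d(t,\cdot)$. Such a ball lets $s$ serve as a pivot for the other vertices with the same anchor. We lose a factor $\gamma$ for the number of anchors and gain $\gamma^2$, so again the saving is $\gamma$.

A visibility check may read all $\gamma^2$ landmarks. We use the dichotomy at every scale of the landmark sample, which ensures that few checks read many landmarks. When $\gamma^2\le m/n$, their total cost is then within the budget for scanning adjacency lists. In dense graphs we first use the same pruning rule to delete edges.

\paragraph{Ratio $2k$.}
Pivots define nested balls $X_1(s)\subseteq\dots\subseteq X_k(s)$ of size $O(n^{1-\beta})$. If $|X_2(s)|\le n^{2\beta}$, then $s$ is cheap to use as a second-level pivot. Otherwise ball growing can start at size $n^{2\beta}$, and it finds a good cut within $k-2$ steps.

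\section{Preliminaries}\label{sec:prelim}

Graphs have no loops or parallel edges. We assume that the input has a cycle, and that $m\ge n$ (add up to $n$ edges too long to matter). We write $w$ for edge lengths and $d$ for distances. ``With high probability'' (w.h.p.) means with probability $1-n^{-c}$ for as large a constant $c$ as we need. The rare failures of our size bounds cost only polynomial time, so they do not affect expected running times.

We use two elementary facts. If $x\ne y$, then $x$ lies on a cycle of length at most $d(x,y)+d(y,x)$, and one run of Dijkstra's algorithm finds such a cycle. If $v\ne x$ lie on a shortest cycle, then its two arcs between them are shortest paths, so $d(v,x)+d(x,v)=g$.

For ratio $\rho$, it suffices to solve the \emph{threshold problem}: given an integer $R\ge0$, return a cycle of length at most $\rho R$ or correctly report that $g>R$. Binary search over $[0,nW]$ then finds an $R$ with $g>R-1$, together with a cycle of length at most $\rho R\le\rho g$.

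The next lemma is a variant of the degree reduction of~\cite{CLRS20}. Its proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:deg}
Given $G$ and integers $\delta\ge m/n$ and $L\ge 0$, one can build in $O(n\delta)$ time a strongly connected graph $H$ with at most $4n$ vertices and maximum degree $O(\delta)$. Each edge of $G$ has its own copy in $H$, and this gives a length-preserving bijection between the cycles of length at most $L$ in the two graphs.
\end{lemma}

We always take $L$ to be at least the length of any cycle we may report.

\paragraph{Pruned searches.}
A \emph{pruned search} from $v$ with test $P$ runs Dijkstra's algorithm with one change. When a vertex $x\ne v$ is extracted with key $a$, it calls $P(x,a)$. If the test accepts, the edges leaving $x$ are scanned. Otherwise $x$ is discarded for good. Keys are lengths of walks, so always $a\ge d(v,x)$. With maximum degree $O(\delta)$, a search that accepts $r$ vertices makes $O(\delta(r+1))$ calls and spends $\Ot(\delta(r+1))$ further time.

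\begin{lemma}\label{lem:search}
If $P(x,d(v,x))$ accepts for every $x\ne v$ on a shortest path from $v$, then each such $x$ is accepted with key $d(v,x)$. In particular, if this holds for every $x\ne v$ on a shortest cycle through $v$ of length $g$, the search finds a cycle of length $g$.
\end{lemma}
\begin{proof}
Consider the first time a vertex $x$ of the path is extracted with key above $d(v,x)$. Just before this, the first unextracted vertex of the path has its correct key, which is at most $d(v,x)$. This contradicts the extraction order. For the second claim, the cycle is closed when its last edge is scanned.
\end{proof}

\paragraph{Pivots.}
Let $h=\lceil c\log n\rceil$ for a large constant $c$. A \emph{$p$-sample} is a sequence of independent sets $S_1,\dots,S_h$, each containing every vertex independently with probability $p$. The following lemma abstracts the halving argument of~\cite{CLRS20,DV20,CL21}.

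\begin{lemma}\label{lem:pivot}
Let $A$ be a set of vertices with a binary relation ``$x$ passes $s$'', both independent of a given $p$-sample. There is a procedure that returns either two distinct elements of $A$ that pass each other, or at most $h$ sampled elements of $A$, called \emph{pivots}. W.h.p., either it returns a pair or fewer than $4/p$ elements of $A$ pass all pivots. It evaluates the relation only on sampled elements, and takes $\Ot(1+\sum_i|S_i\cap A|)$ steps given the sets $S_i\cap A$.
\end{lemma}
We call the elements of $A$ that pass all pivots its \emph{survivors}.
\begin{proof}
In round $i$, find the current survivors in $S_i$. If there are at least two, choose a uniformly random ordered pair $(s,s')$ of distinct ones. If they pass each other, return them. Otherwise make $s$ a pivot.

Suppose a round starts with $N\ge4/p$ survivors. Let $N'$ be the number after the round, with $N'=0$ if a pair is returned. By Chebyshev's inequality, $S_i$ contains at least two survivors with probability at least $5/9$. Condition on this event. The pair $(s,s')$ is then uniform among ordered pairs of distinct survivors. Let $\theta$ be the fraction of these pairs that pass each other. If $\theta\ge1/4$, then $\mathbb E N'\le 3N/4$. Otherwise
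\[
\mathbb E N'\le 1+\tfrac{1+\theta}{2}(N-1)\le \tfrac34N .
\]
Without the conditioning, $\mathbb E N'\le 7N/8$. So the probability that at least $4/p$ survivors remain after $h$ rounds is at most $n(7/8)^h$.
\end{proof}

\section{A Faster $(3+\eps)$-Approximation}\label{sec:three}

The core of the algorithm is a family of tests $P_v$ for pruned searches. In the next statement, $D$ is an additive slack and $\gamma$ is the saving described in the overview.

\begin{proposition}\label{prop:tests}
Let $G$ be strongly connected with $n$ vertices and maximum degree $O(\delta)$. Let $R\ge0$ and $1\le D\le R+1$ be integers, and put $B=\lfloor R/D\rfloor+1$. Let $\gamma$ be a power of two with $\gamma^2\le\delta$, and let $\lambda\ge\gamma$.

After preprocessing in time $\Ot(n\delta\gamma^2+n^2\delta/(\gamma\lambda))$, a test $P_v$ can be set up for any vertex $v$ in time $\Ot(1+B\ell_v)$, where $\mathbb E\sum_v\ell_v=\Ot(n^2/(\gamma\lambda))$. Either step may instead return a cycle of length less than $3R+D$. If neither does, then:
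\begin{enumerate}
\item[(i)] $P_v(x,d(v,x))$ accepts whenever $x\ne v$ and $d(v,x)+d(x,v)\le R$.
\item[(ii)] W.h.p., any $q$ calls $P_v(x,a)$ with distinct vertices $x$ and keys $a\ge d(v,x)$ accept $O(B\lambda\log n)$ times and take $\Ot(q+\gamma^2\lambda)$ time in total.
\end{enumerate}
\end{proposition}

\subsection{Main Algorithm}

\paragraph{Step 1: landmarks and anchors.}
Draw landmarks $z_1,\dots,z_{\gamma^2}$ and anchors $t_1,\dots,t_\gamma$ independently and uniformly from $V$. Compute distances to and from each of them. If a landmark lies on a cycle of length less than $3R+D$, return that cycle.

For each level $j\in J=\{1,2,4,\dots,\gamma^2\}$, define
\[
\hd_j(x,y)=\min_{i\le j}\bigl(d(x,z_i)+d(z_i,y)\bigr),\qquad
U_j(s)=\{x:\hd_j(x,s)\ge d(x,s)+R+D\}.
\]
Thus $U_j(s)$ is the set visible from $s$ at level $j$. For a vertex $t$, define
\[
d_t(x,y)=d(t,x)+d(x,y)-d(t,y),\qquad I_t(s)=\{x: d_t(x,s)<R+D\}.
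\]
The function $d_t$ is the distance under the non-negative lengths $w(x,y)+d(t,x)-d(t,y)$. It satisfies $d_t(x,y)+d_t(y,x)=d(x,y)+d(y,x)$.

\paragraph{Step 2: classes.}
Call $s$ \emph{anchored} if $t_i\in U_j(s)$ for some $j\in J$ and $1\le i\le j/\gamma$. Its \emph{class} is the lexicographically first such pair $(j,i)$. All other vertices are \emph{free}. Determine the status and class of every vertex.

\paragraph{Step 3: views.}
Draw the following samples, independently of each other and of Step~1.
\begin{itemize}
\item For each $j\in J$, draw a $p_j$-sample with $p_j=j/(\gamma^2\lambda)$. For each free $s$ in it, compute $U_j(s)$, along with $d(x,s)$ and $\hd_j(x,s)$ for its members $x$.
\item For each $j\in J$ with $j\ge\gamma$, draw a $q_j$-sample with $q_j=j/(\gamma\lambda)$. For each $s$ in it whose class has the form $(j,i)$, compute $I_{t_i}(s)$, along with $d_{t_i}(x,s)$ for its members $x$.
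\end{itemize}
Both rates are at most $1$. We call the computed sets \emph{views} and store them in dictionaries. Each vertex $v$ receives the list of views containing it, and $\ell_v$ is the length of this list. This ends the preprocessing.

\paragraph{Setting up $P_v$.}
Apply Lemma~\ref{lem:pivot} to each of the following sets.
\begin{itemize}
\item For each $j\in J$, using the $p_j$-sample, the set
\[
A_j(v)=\{x\text{ free}:\hd_j(v,x)\ge d(v,x)+2R+D\}.
\]
Here $x$ passes $s$ if $x\in U_j(s)$ and $d(v,x)+d(x,s)\le d(v,s)+R$.
\item For each class $(j,i)$ and each $b\in\{0,\dots,B-1\}$, using the $q_j$-sample, the set
\[
A_{j,i,b}(v)=\{x\text{ of class }(j,i): d_{t_i}(v,x)<(b+1)D\}.
\]
Here $x$ passes $s$ if $x\in I_{t_i}(s)$.
\end{itemize}
If the lemma returns a pair, return a shortest cycle through one of its two vertices.

\paragraph{The test $P_v(x,a)$.}
\begin{itemize}
\item If $x$ is free, run stages $j=1,2,4,\dots,\gamma^2$, rejecting at the first failure. Stage $j$ checks that $\hd_j(v,x)\ge a+2R+D$. It also checks that every pivot $s$ of $A_j(v)$ satisfies $x\in U_j(s)$ and $a+d(x,s)\le d(v,s)+R$. Accept if all stages succeed.
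\item If $x$ has class $(j,i)$, put $a'=d(t_i,v)+a-d(t_i,x)$. Reject if $a'>R$. Otherwise let $b=\lfloor a'/D\rfloor$, and accept if and only if $x\in I_{t_i}(s)$ for every pivot $s$ of $A_{j,i,b}(v)$.
\end{itemize}

\subsection{Analysis and proof of Proposition~\ref{prop:tests}}

We begin with correctness, which holds for all random choices.

\begin{lemma}\label{lem:correct}
Every returned cycle has length less than $3R+D$. If no cycle is returned, then (i) holds.
\end{lemma}
\begin{proof}
Suppose distinct $x,s$ pass each other. In $A_j(v)$, adding the two defining inequalities gives $d(x,s)+d(s,x)\le2R$. In $A_{j,i,b}(v)$, integrality and $D\le R+1$ give
\[
d(x,s)+d(s,x)=d_{t_i}(x,s)+d_{t_i}(s,x)\le2(R+D-1)<3R+D .
\]
This proves the first claim. For the second, let $x\ne v$, $d(v,x)+d(x,v)\le R$ and $a=d(v,x)$.

\emph{Suppose $x$ is free.} The vertex $v$ lies on a cycle of length at most $R$, so it is not a landmark. As Step~1 returned nothing, $\hd_j(v,v)\ge3R+D$. Hence
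\[
\hd_j(v,x)\ge\hd_j(v,v)-d(x,v)\ge d(v,x)+2R+D .
\]
Let $s$ be a pivot of $A_j(v)$. Since $s\in A_j(v)$,
\begin{align*}
\hd_j(x,s)&\ge\hd_j(v,s)-d(v,x)\ge d(v,s)+2R+D-d(v,x)\\
&\ge d(x,s)-d(x,v)-d(v,x)+2R+D\ge d(x,s)+R+D .
\end{align*}
So $x\in U_j(s)$. Also $d(v,x)+d(x,s)\le d(v,x)+d(x,v)+d(v,s)\le R+d(v,s)$. Thus every stage succeeds.

\emph{Suppose $x$ has class $(j,i)$,} and write $t=t_i$. Then $a'=d_t(v,x)$ and $a'+d_t(x,v)\le R$. So $a'\le R$ and $d_t(x,v)\le R-bD$. Every pivot $s$ of $A_{j,i,b}(v)$ therefore satisfies
\[
d_t(x,s)\le d_t(x,v)+d_t(v,s)<(R-bD)+(b+1)D=R+D .
\]
Hence $x\in I_t(s)$, and the test accepts.
\end{proof}

The next lemma is the dichotomy: every vertex has small views of one kind or the other.

\begin{lemma}\label{lem:size}
W.h.p., the following hold for every vertex $s$.
\begin{enumerate}
\item[(a)] If $s$ is free, then $|U_j(s)|=O(\gamma n\log n/j)$ for every $j\in J$.
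\item[(b)] If $s$ has class $(j,i)$, then $|I_{t_i}(s)|=O(n\log n/j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is trivial for $j<\gamma$. For $j\ge\gamma$, fix the landmarks, which determine $U_j(s)$. If $|U_j(s)|\ge c\gamma n\log n/j$, then w.h.p.\ it contains one of $t_1,\dots,t_{j/\gamma}$, and so $s$ is anchored. Take a union bound over $s$ and $j$.

For (b), note that for each pair of vertices $t,s$ the set
\[
I_t(s)=\{x:d(t,x)+d(x,s)<d(t,s)+R+D\}
\]
does not depend on any random choice. W.h.p., simultaneously for all $t,s,j$, this set contains one of $z_1,\dots,z_j$ if it has at least $cn\log n/j$ elements. But $t\in U_j(s)$ says exactly that it contains none of them.
\end{proof}

\begin{lemma}\label{lem:pre}
Preprocessing takes time $\Ot(n\delta\gamma^2+n^2\delta/(\gamma\lambda))$, and $\mathbb E\sum_v\ell_v=\Ot(n^2/(\gamma\lambda))$.
\end{lemma}
\begin{proof}
Step~1 takes $\Ot(n\delta\gamma^2)$ time. In Step~2, one pass over the landmarks gives $\hd_j(t_i,s)$ for all $j$. So this step takes $O(n\gamma^3)\le O(n\delta\gamma^2)$ time.

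For Step~3, assume the bounds of Lemma~\ref{lem:size}. A view $I_{t_i}(s)$ is a ball under reweighted lengths. A backward Dijkstra search computes it in time $\Ot(\delta n/j)$.

Now let $s$ be free. If $x\in U_j(s)$ and $y$ lies on a shortest path from $x$ to $s$, then
\[
\hd_j(y,s)\ge\hd_j(x,s)-d(x,y)\ge d(y,s)+R+D,
\]
so $y\in U_j(s)$. We therefore run a backward pruned search from $s$ with the test $\hd_j(x,s)\ge a+R+D$, testing the root as well. By Lemma~\ref{lem:search} it accepts all of $U_j(s)$, with exact distances. Since $a\ge d(x,s)$, it accepts nothing else. Apart from the tests, it takes $\Ot(\delta\gamma n/j)$ time.

Each test reads $z_1,z_2,\dots$ in order and stops at the first landmark that violates the inequality. If it reads more than $j'$ landmarks, for some level $j'<j$, then $x\in U_{j'}(s)$. So beyond $O(1)$ time per call, the tests cost
\[
O\Bigl(\sum_{j'\in J,\ j'<j}j'\,|U_{j'}(s)|\Bigr)=\Ot(\gamma n)\le\Ot(\delta\gamma n/j),
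\]
where we used $j\le\gamma^2\le\delta$.

At level $j$ we expect $\Ot(p_jn)$ views of size $\Ot(\gamma n/j)$, and $\Ot(q_jn)$ views of size $\Ot(n/j)$. Both products are $\Ot(n^2/(\gamma\lambda))$. The time bounds are larger by a factor of $\delta$, and there are $O(\log n)$ levels.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tests}]
It remains to bound the setup time and to prove (ii).

If $s\in A_j(v)$, then $v\in U_j(s)$. If $s\in A_{j,i,b}(v)$, then $v\in I_{t_i}(s)$, because $(b+1)D\le R+D$. So the sampled elements of all these sets appear in the list of $v$. The stored values decide membership, and they also decide the relation between sampled elements. Each view in the list contributes to at most $B$ sets. A set without sampled elements has no pivots and needs no work. The setup thus takes $\Ot(1+B\ell_v)$ time. (The Dijkstra computation for a returned pair happens at most once, and we charge it to the preprocessing.)

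All the sets and relations are determined by Step~1, so they are independent of the samples. By Lemma~\ref{lem:pivot} and a union bound, w.h.p.\ each $A_j(v)$ has fewer than $4\gamma^2\lambda/j$ survivors, and each $A_{j,i,b}(v)$ has fewer than $4\gamma\lambda/j$.

Consider a call with $a\ge d(v,x)$ and $x$ anchored. It takes $\Ot(1)$ time. If it accepts, then $d_{t_i}(v,x)\le a'<(b+1)D$, so $x$ is a survivor of $A_{j,i,b}(v)$. Level $j$ has $j/\gamma$ classes, each with $B$ sets. It therefore accounts for at most $4B\lambda$ accepted vertices.

Now let $x$ be free. Stage $j$ takes $\Ot(j)$ time. If it succeeds, then $x$ is a survivor of $A_j(v)$, again because $a\ge d(v,x)$. So fewer than $4\gamma^2\lambda/j$ calls reach stage $2j$, and that stage costs $\Ot(\gamma^2\lambda)$ in total. Stage~$1$ costs $\Ot(q)$ in total. Fewer than $4\lambda$ calls pass the last stage. Summing over the levels gives (ii).
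\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:unw}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\eps\ge1/n$, since otherwise the exact algorithm is fast enough. We solve the threshold problem for $R$ with $D=\lfloor\eps R\rfloor+1$. Then $B=O(1/\eps)$, and a cycle of length less than $3R+D$ has length at most $(3+\eps)R$. If Proposition~\ref{prop:tests} ever returns a cycle, we output it.

Let $\gamma$ be the largest power of two with
\[
\gamma\le\min\{(m/n)^{1/2},(n^2/m)^{1/3}\},\qquad\text{and let}\quad\lambda_*=\sqrt{n/\gamma}.
\]
Since $\gamma^5=\gamma^2\gamma^3\le n$, we have $\lambda_*\ge\gamma^2$. Choose $K=O(B\log n)$, $K\ge 1$, so that the number of acceptances in (ii) is at most $K\lambda$.

\emph{Deleting edges.}
Let $m'$ be the current number of edges of $G$. While $m'>8Kn\lambda_*$, perform the following round. Build $H$ by Lemma~\ref{lem:deg} with $\delta=\lceil m'/n\rceil$. Set up all tests on $H$ with $\lambda=m'/(8Kn)$. This is allowed because $\delta\ge\lambda\ge\lambda_*\ge\gamma^2$. Delete an edge of $G$ if its copy $(v,x)$ is rejected by $P_v(x,w(v,x))$.

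If $g\le R$, each edge $(v,x)$ of a shortest cycle of $H$ satisfies $w(v,x)=d(v,x)$. By (i), this cycle is kept. By (ii), w.h.p.\ at most $4nK\lambda=m'/2$ edges remain, so we expect $O(\log n)$ rounds. One round takes time
\[
\Ot\Bigl(m'\gamma^2+\frac{nm'}{\gamma\lambda}+\frac{Bn^2}{\gamma\lambda}+n\gamma^2\lambda\Bigr)=\Ot\bigl(m\gamma^2+Bn^2/\gamma\bigr).
\]

\emph{Searching.}
When the loop ends, build $H$ with $\delta=\max\{\lceil m'/n\rceil,\gamma^2\}$, and set up all tests with $\lambda=\lambda_*$. Run a pruned search from each vertex $v$ with the test $P_v$. Return any cycle of length at most $R$ that is found, and otherwise report $g>R$. This report is correct by (i) and Lemma~\ref{lem:search}.

As $\gamma^2\le\lambda_*=n/(\gamma\lambda_*)$, the preprocessing and setup take $\Ot(Bn\delta\lambda_*)$ time. By (ii), each search takes $\Ot(B\delta\lambda_*+\gamma^2\lambda_*)=\Ot(B\delta\lambda_*)$ time. Since $\delta=O(\min\{m/n,K\lambda_*\})$, this phase takes time
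\[
\Ot\bigl(\min\{Bm\lambda_*,\,B^2n^2/\gamma\}\bigr).
\]

\emph{Total time.}
If $m\le n^{7/5}$, then $\gamma=\Theta(\sqrt{m/n})$ and $\lambda_*\ge m/n$. No deletion round takes place, and $m\lambda_*=O((mn)^{3/4})$. If $m>n^{7/5}$, then $\gamma=\Theta((n^2/m)^{1/3})$, and both $m\gamma^2$ and $n^2/\gamma$ are $O(m^{1/3}n^{4/3})$. In each case the bound obtained is the smaller of the two terms in the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unw}]
We first solve the threshold problem under the promise $g>R/2$. Take $D=1$, so that $B=R+1$ and returned cycles have length at most $3R$. Let $\gamma$ be the largest power of two not exceeding $\min\{(m/n)^{1/2},n^{1/5}\}$. Put $\lambda=\sqrt{n/\gamma}\ge\gamma^2$ and $\delta=\lceil m/n\rceil$.

Build $H$ and preprocess it in $\Ot(m\lambda)$ time. Then select each vertex of $H$ independently with probability $\min\{1,c\log n/R\}$. Set up tests and run searches for the selected vertices only. A shortest cycle has more than $R/2$ vertices, so w.h.p.\ one of them is selected. If $g\le R$, the search from that vertex succeeds. The sampling rate cancels the factor $B$ in the setup and search times. The total is $\Ot(m\lambda)=\Ot((mn)^{3/4}+mn^{2/5})$.

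To remove the promise, try $R=2,4,8,\dots$ until a cycle is returned at some $R^*$. (Once $R\ge n$, any cycle will do.) Then binary search in $(R^*/2,R^*]$. By induction, w.h.p.\ every call satisfies the promise.
\end{proof}

\section{A $2k$-Approximation in $\Ot(mn^{\beta_k})$ Time}\label{sec:even}

Write $\beta=\beta_k$. By Lemma~\ref{lem:deg}, assume that the maximum degree is $O(\delta)$ with $\delta=\lceil m/n\rceil$. We describe a recursive procedure for an induced subgraph $H$ with $N$ vertices. It returns a cycle of length at most $2kR$, or reports that $H$ has no cycle of length at most $R$. Logarithms and probability bounds always refer to the original $n$.

\subsection{Main Algorithm}

If $N$ is below a suitable constant depending on $k$, solve the problem exactly. Otherwise run the following three steps. Whenever Lemma~\ref{lem:pivot} returns a pair, return a shortest cycle through one of its vertices.

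\paragraph{Step 1: balls.}
Draw an $N^{\beta-1}$-sample, and compute distances in $H$ to and from its vertices. For each vertex $s$, apply Lemma~\ref{lem:pivot} to the set of vertices that can reach $s$, where $x$ passes $u$ if
\[
d_H(x,s)+d_H(u,x)-d_H(u,s)\le kR .
\]
Let $\phi_s(x)$ be the maximum of $0$ and the values $d_H(u,x)-d_H(u,s)$ over the pivots $u$ of $s$. It can be evaluated in $O(\log n)$ time, and
\begin{equation}\label{eq:phi}
\phi_s(s)=0,\qquad \phi_s(y)\le\phi_s(x)+d_H(x,y).
\end{equation}
We maintain an induced subgraph $H'$, initially $H$, with distance function $d'\ge d_H$. For $s\in V(H')$, let
\[
X_i(s)=\{x\in V(H'):d'(x,s)+\phi_s(x)\le iR\}.
\]
These \emph{balls} can only shrink as vertices are deleted from $H'$. By \eqref{eq:phi} they are closed under shortest paths to $s$. So a backward pruned search computes $X_i(s)$, with distances, in time $\Ot(\delta|X_i(s)|)$. Call $s$ \emph{heavy} if currently $|X_2(s)|>N^{2\beta}$, and \emph{light} otherwise. A truncated search decides which in time $\Ot(\delta N^{2\beta})$.

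\paragraph{Step 2: cutting.}
Repeat the following $\lceil cN^{1-\beta}\log n\rceil$ times. Draw $s$ uniformly from $V(H)$. If $s$ is still in $H'$ and is heavy, compute its balls in increasing order, up to the first $i\in\{2,\dots,k-1\}$ with
\begin{equation}\label{eq:cut}
|X_{i+1}(s)|^{1+\beta}\le16\,|X_i(s)|\,N^\beta .
\end{equation}
Recurse on $H'[X_{i+1}(s)]$. If a cycle is returned, return it. Otherwise delete $X_i(s)$ from $H'$. If one of the computed balls has at least $4N^{1-\beta}$ vertices, abandon the procedure and solve $H$ exactly.

\paragraph{Step 3: searching.}
The graph $H'$ is now fixed. Draw a fresh $N^{-\beta}$-sample. Find its light vertices $s$, and compute $X_2(s)$ for each of them. For each $v\in V(H')$, apply Lemma~\ref{lem:pivot} to
\[
A(v)=\{x\text{ light}:v\in X_1(x)\},
\]
where $x$ passes $s$ if $x\in X_2(s)$ and $d'(v,x)+d'(x,s)\le d'(v,s)+R$. The computed balls supply the sampled elements of $A(v)$ and the relation between them, since $X_1\subseteq X_2$.

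Run a pruned search from each $v$ in $H'$. It accepts $(x,a)$ if $a+\phi_x(v)\le R$, and every pivot $s$ of $A(v)$ satisfies $x\in X_2(s)$ and $a+d'(x,s)\le d'(v,s)+R$. Return any cycle of length at most $R$ that is found. Otherwise report that there is none.

\subsection{Analysis and proof of Theorem~\ref{thm:even}}

\begin{lemma}\label{lem:balls}
At all times, the following hold for $s\in V(H')$.
\begin{enumerate}
\item[(a)] A cycle of $H'$ of length at most $R$ that meets $X_i(s)$ lies inside $X_{i+1}(s)$.
\item[(b)] If $s$ is heavy and no index satisfies \eqref{eq:cut}, then $|X_k(s)|>4N^{1-\beta}$.
\item[(c)] W.h.p., $|X_k(s)|<4N^{1-\beta}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x,y$ on the cycle, \eqref{eq:phi} gives
\[
d'(y,s)+\phi_s(y)\le d'(x,s)+\phi_s(x)+d'(y,x)+d'(x,y),
\]
which proves (a).

For (b), put $\rho_i=|X_i(s)|/N$. The failure of \eqref{eq:cut} gives $\rho_{i+1}>(16\rho_i)^{1/(1+\beta)}\ge4\rho_i^{1/(1+\beta)}$. Since $\rho_2>N^{2\beta-1}$, the definition of $\beta$ yields
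\[
\rho_k>4N^{-(1-2\beta)/(1+\beta)^{k-2}}=4N^{-\beta}.
\]

For (c), every vertex of $X_k(s)$ is a survivor for $s$ in Step~1. Apply Lemma~\ref{lem:pivot}.
\end{proof}

So Step~2 is well defined, and w.h.p.\ it does not abandon the procedure.

\begin{lemma}\label{lem:heavy}
W.h.p., after Step~2 each $v\in V(H')$ lies in $X_1(s)$ for fewer than $N^\beta$ heavy vertices $s$.
\end{lemma}
\begin{proof}
Fix $v$. The set of heavy $s\in V(H')$ with $v\in X_1(s)$ only shrinks during Step~2. While it has at least $N^\beta$ elements, each draw hits it with probability at least $N^{\beta-1}$. A hit deletes $v$ or ends the procedure. So $v$ remains to the end with so large a set with probability at most $n^{-\Omega(c)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
\emph{Correctness.}
If two vertices pass each other, add the two defining inequalities. This bounds their roundtrip distance by $2kR$ in Step~1 and by $2R$ in Step~3. So all returned cycles are short enough. By Lemma~\ref{lem:balls}(a) and induction, the deletions in Step~2 destroy no cycle of length at most $R$.

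Suppose a shortest cycle of the final graph $H'$ has length at most $R$, and let $v\ne x$ lie on it. By \eqref{eq:phi}, $d'(v,x)+\phi_x(v)\le d'(v,x)+d'(x,v)\le R$. Let $s$ be a pivot of $A(v)$. Then $v\in X_1(s)$, so $x\in X_2(s)$ by Lemma~\ref{lem:balls}(a). The triangle inequality gives $d'(v,x)+d'(x,s)\le R+d'(v,s)$. Thus $(x,d'(v,x))$ is accepted, and the search from $v$ succeeds by Lemma~\ref{lem:search}.

\emph{Running time.}
Step~1 takes $\Ot(\delta N^{1+\beta})$ time. So do the $\Ot(N^{1-\beta})$ truncated searches of Steps~2 and~3, and the pivot selection in Step~3.

A vertex $x$ accepted by the search from $v$ has $v\in X_1(x)$. It is therefore heavy or a survivor of $A(v)$. By Lemmas~\ref{lem:heavy} and~\ref{lem:pivot}, w.h.p.\ there are $O(N^\beta)$ such vertices. All these searches together take $\Ot(\delta N^{1+\beta})$ time.

Let $N_1,N_2,\dots$ be the sizes of the recursive calls. The deleted sets are disjoint, so \eqref{eq:cut} gives
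\[
\sum_rN_r^{1+\beta}\le16N^{1+\beta}.
\]
The balls for call $r$ are computed in time $\Ot(k\delta N_r)$. Hence the non-recursive work is $\Ot(\delta N^{1+\beta})$.

Each $N_r$ is less than $4N^{1-\beta}\le N^{1-\beta/2}$, so the recursion has depth $O(\beta^{-1}\log\log n)$. The factors of $16$ thus multiply to $(\log n)^{O(1/\beta)}$. The total time is $\Ot(\delta n^{1+\beta})=\Ot(mn^\beta)$.
\end{proof}

\section{Conclusion and Open Problems}

The natural strengthening of Theorem~\ref{thm:main} is a $3$-approximation in time $O(mn^{1/2-c})$, for a constant $c>0$, at \emph{all} densities. We have not proved this for $m=n^{1+o(1)}$. The only obstacle in our algorithm is the condition $\gamma^2\le\delta$, which pays for evaluating $\hd_j$. If each evaluation took polylogarithmic time, we could take $\gamma=\Theta(n^{1/5})$ and obtain $\Ot(mn^{2/5}/\eps)$ for sparse graphs as well.

The slack $\eps$ for weighted graphs comes from the buckets $b$, which let vertices with the same anchor test each other. We do not know how to remove it.

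Finally, $\beta_k$ is still $\Theta(\log k/k)$. The question from~\cite{CLRS20} of an $O(k)$-approximation in time $\Ot(mn^{1/k})$ is not resolved by our results.

\appendix
\section{Deferred proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:deg}]
Replace each vertex $v$ by a directed path of zero-length edges. The path consists of $\lfloor\deg^-(v)/\delta\rfloor+1$ entry vertices followed by $\lfloor\deg^+(v)/\delta\rfloor+1$ exit vertices. Attach the edges entering $v$ to its entry vertices and the edges leaving $v$ to its exit vertices, at most $\delta$ to each. This uses at most $2n+2m/\delta\le4n$ vertices.

Any passage through the path of $v$ uses the edge from its last entry vertex to its first exit vertex. So a cycle passes through this path at most once, and contracting the paths gives a length-preserving bijection on cycles.

Finally, order the new vertices cyclically. Add an edge of length $L+1$ from each vertex to the next, unless that edge is already present. The graph becomes strongly connected, degrees grow by at most $2$, and no new cycle of length at most $L$ appears.
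\end{proof}

\end{document}
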